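\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{proof}{\noindent\textit{Proof.}}{\hfill $\Box$\par\medskip}

\begin{document}

\title{Short proofs for the bend number of circular-arc graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $B_k$-EPG if it is the edge intersection graph of grid paths
with at most $k$ bends each, and $B_k$-EPR if these paths can be placed on
the boundary of a rectangle. Alc\'on, Bonomo, Dur\'an, Gutierrez,
Mazzoleni, Ries and Valencia-Pabon proved that all circular-arc graphs are
$B_3$-EPG and that some are not $B_2$-EPG. They also characterized the
$B_1$-EPR graphs as the normal Helly circular-arc graphs with no induced
$C_{4k-1}^k$, $k\geq 2$. We give simpler, self-contained proofs of both
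theorems. For the first, one application of Ramsey's theorem reduces the
lower bound to a question about two grid lines. For the second, the
forbidden subgraph is read off a periodic orbit of a monotone map of the
circle. We also show that the thick spider $S_{29}$ is not $B_2$-EPG,
where the original example was $S_{40}$.
\end{abstract}

\section{Introduction}

An \emph{EPG representation} of a graph assigns to each vertex a nontrivial
simple path in the square grid, so that two vertices are adjacent exactly
when their paths have a grid edge in common. The graph is
\emph{$B_k$-EPG} if the paths can be chosen with at most $k$ bends each. It
is \emph{$B_k$-EPR} if, in addition, they can all be chosen on the boundary
of one rectangle. The \emph{bend number} of a class of graphs is the least
$k$ for which all its members are $B_k$-EPG.

These representations were introduced by Golumbic, Lipshteyn and
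Stern~\cite{GLS}, and the bend number was studied systematically
in~\cite{HKU}. Alc\'on et al.~\cite{A} proved that the bend number of
circular-arc graphs is~3. In the same paper they characterized the
$B_1$-EPR graphs, a result later used in~\cite{GMR} to determine the proper
circular-arc graphs that are $B_1$-EPG. We know of no other proofs of these
two theorems, and our purpose is to give simpler ones.

In Section~\ref{s:epg} we determine the bend number. The upper bound is the
construction of~\cite{A}, with its two kinds of paths merged into one. For
the lower bound we use thick spiders, as in~\cite{A}, but the argument is
different. The original proof narrows down a configuration of stable-set
paths by successive counts. It ends by asserting that no path with two
bends, in any position, can meet three of four given paths and avoid the
remaining one. We use Ramsey's theorem to put the clique paths and the
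stable-set paths on the \emph{same} two lines. These lines are equal,
perpendicular or parallel, and each possibility fails at once. This
argument needs a very large spider, so in Section~\ref{s:further} we also
give an explicit bound that improves on the one in~\cite{A}.

In Section~\ref{s:epr} we characterize the $B_1$-EPR graphs. The proof
in~\cite{A} relies on the classification of the one-bend representations of
$C_4$~\cite{GLS}, on a structure theorem of Golumbic and Hammer~\cite{GH},
on an induction deciding which powers of cycles contain which others, and
on a result of~\cite{CGS} for the chordal case. We need none of these. One
direction follows from the connectivity of powers of cycles~\cite{H}. The
other follows from a periodic orbit of the map that sends a point as far
clockwise as a single arc allows. The fact that the periodic points of such
a map give a power of a cycle is known from the theory of cyclic graphs;
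see~\cite{AA} and \cite[Section~4]{AAR}. We prove the form that we need,
and obtain the exact order $4k-1$ by deleting one arc.

\section{Preliminaries}

Graphs are finite and simple. The graph $C_n^k$ has vertex set
$\mathbb{Z}_n$, and two vertices are adjacent when their cyclic distance is
at most $k$.

A \emph{circular-arc graph} is the intersection graph of a finite family of
open arcs of a circle, called a \emph{model} of the graph. As usual, the
endpoints of the arcs of a model are taken to be pairwise distinct; this
can always be arranged by shrinking the arcs slightly. A model is
\emph{normal Helly} (NHCA) if no three or fewer arcs cover the circle, and
a graph is NHCA if it has such a model. Every model of a non-chordal graph
covers the circle, since otherwise the graph would be an interval graph.

For $n\geq 3$, the \emph{thick spider} $S_n$ consists of a stable set
$\{s_1,\dots,s_n\}$ and a clique $\{c_1,\dots,c_n\}$, with $s_i$ adjacent
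to $c_j$ exactly when $i\neq j$. It is a circular-arc graph: take short,
well-spaced arcs for the $s_i$, and for $c_j$ take the complement of a
small closed neighborhood of the arc of $s_j$. In an EPG representation of
$S_n$, we write $P_i$ for the path of $s_i$ and $Q_j$ for the path of
$c_j$.

A \emph{line} is a row or a column of the grid. A path \emph{uses} a line
if it has an edge on it, and two paths \emph{meet} if they share an edge. A
path with at most two bends consists of at most three straight
\emph{segments}. They lie on different lines, of which at most two are
parallel. Such a path has the following two properties.
\begin{enumerate}
\item[(F1)] If it uses a row and a column, then it bends at their common
point.
\item[(F2)] If it uses two distinct parallel lines, then it consists of a
segment on each of them and a perpendicular segment joining these, which we
call its \emph{rung}.
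\end{enumerate}

We use Ramsey's theorem~\cite{R} in the following form: for all $r$ and $t$
there is an $n$ such that, whenever the pairs from $\{1,\dots,n\}$ are
colored with $r$ colors, some $t$ elements have all their pairs of the same
color.

\section{Circular-arc graphs as EPG graphs}\label{s:epg}

Theorems~\ref{t:upper} and~\ref{t:lower} together say that the bend number
of circular-arc graphs is~3. We begin with the upper bound.

\begin{thm}[\cite{A}]\label{t:upper}
All circular-arc graphs are $B_3$-EPG.
\end{thm}

\begin{proof}
Label the endpoints of a model $1,\dots,2n$ clockwise. Cut the circle
between $2n$ and $1$, and unroll it onto $[0,2n+1]$. For the arc running
clockwise from $a$ to $b$, put
\[
I=J=[a,b]\quad\text{if } a<b,\qquad\quad
I=[0,b],\ \ J=[a,2n+1]\quad\text{if } a>b,
\]
so that $I\cup J$ is the closure of the unrolled arc. Two arcs intersect if
and only if their intervals $I$ overlap or their intervals $J$ overlap.
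Indeed, if both arcs cross the cut, then their intervals $I$ overlap, and
otherwise one of the two arcs has $I=J$. Represent the arc by the path with
three bends
\[
(\min I,0)\to(b,0)\to(b,a)\to(0,a)\to(0,\max J).
\]
It contains $I$ on the horizontal axis and $J$ on the vertical axis. Its
other two segments lie on column $b$ and row $a$, which no other path uses.
\end{proof}

For the lower bound we need one observation: a rung acts as a wall.

\begin{lem}\label{l:wall}
Let $P,W,Q$ be paths with at most two bends that use the same two parallel
lines, with the rung of $W$ strictly between the other two rungs. If $W$
meets neither $P$ nor $Q$, then $P$ does not meet $Q$.
\end{lem}

\begin{proof}
On each of the two lines, $W$ has an edge incident with its rung. Hence no
segment of $P$ or $Q$ on these lines can run past that rung, and $P$ and
$Q$ stay on opposite sides of it.
\end{proof}

\begin{thm}[\cite{A}]\label{t:lower}
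For large $n$, the thick spider $S_n$ is not $B_2$-EPG.
\end{thm}

\begin{proof}
Suppose that it is, and number the segments of each path. For $i\neq j$,
choose $t(i,j)=(a,b)\in\{1,2,3\}^2$ such that segment $a$ of $P_i$ meets
segment $b$ of $Q_j$. Give each pair $i<j$ the color $(t(i,j),t(j,i))$. By
Ramsey's theorem with $81$ colors, some five indices have all their pairs
of the same color. Rename them $1,\dots,5$, keeping their order.

Let $(a,b)$ be the common value of $t(i,j)$ for $i<j$, and let $\ell$ be
the line containing segment $b$ of $Q_5$. Segments that meet are collinear,
so $\ell$ contains segment $a$ of each of $P_1,\dots,P_4$. Thus $P_i$ meets
$Q_j$ on $\ell$ whenever $i<j$. Symmetrically, there is a line $\ell'$ on
which $P_i$ meets $Q_j$ whenever $i>j$. In particular, the six paths
$P_2,P_3,P_4,Q_2,Q_3,Q_4$ all use both $\ell$ and $\ell'$. Recall that
$P_2,P_3,P_4$ are edge-disjoint.

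If $\ell=\ell'$, let $P_j$ be the one of $P_2,P_3,P_4$ whose segment on
$\ell$ is in the middle. The segment of $Q_j$ on $\ell$ meets the other
two, so it meets $P_j$, a contradiction.

If $\ell$ and $\ell'$ are perpendicular, then $P_2,P_3,P_4$ all bend at
their common point, by (F1). This takes six edges at a point that has only
four.

If $\ell$ and $\ell'$ are distinct and parallel, then $P_2,P_3,P_4$ have
different rungs; let $P_j$ have the middle one. The rung of $Q_j$ is on one
side of it, and the rung of some $P_i$ is on the other side. By
Lemma~\ref{l:wall}, $P_i$ does not meet $Q_j$, a contradiction.
\end{proof}

\section{Circular-arc graphs as EPR graphs}\label{s:epr}

We say that four distinct points of the circle are \emph{separated} in a
model if no arc contains two of them. Such points can always be chosen
different from the endpoints of the arcs, since a point just outside an
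arc, next to one of its endpoints, lies in the same arcs as that endpoint.
The next two lemmas show that the graphs $C_{4k-1}^k$ are exactly what
prevents an NHCA model from having four separated points.

\begin{lem}\label{l:nec}
For $k\geq 2$, no model of $C_{4k-1}^k$ has four separated points.
\end{lem}

\begin{proof}
Suppose that some model has four separated points, and let $K_1,\dots,K_4$
be the sets of arcs through them, in clockwise order. These sets are
disjoint. They are nonempty, because the vertices $0,k,2k,3k$ induce a
$C_4$ and so the arcs cover the circle. Deleting $K_1\cup K_3$ disconnects
$K_2$ from $K_4$, and deleting $K_2\cup K_4$ disconnects $K_1$ from $K_3$.
One of these two unions has fewer than $2k$ elements.

But deleting fewer than $2k$ vertices leaves $C_{4k-1}^k$ connected.
Indeed, one of the two routes around the cycle between any two remaining
vertices has lost fewer than $k$ vertices, and consecutive remaining
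vertices on that route are adjacent.
\end{proof}

\begin{lem}\label{l:suf}
If an NHCA model does not have four separated points, then some of its arcs
induce $C_{4k-1}^k$ for some $k\geq 2$.
\end{lem}

\begin{proof}
We may assume that deleting any arc creates four separated points. The arcs
cover the circle, since otherwise they would miss a whole interval. View
the circle as $\mathbb{R}/\mathbb{Z}$, and lift each arc to a family of
open intervals of $\mathbb{R}$ that are integer translates of each other.
Let $f(z)$ be the largest right endpoint of an interval containing $z$.
Then $f$ is nondecreasing, $f(z)>z$, and $f(z+1)=f(z)+1$.

Modulo $1$, the map $f$ takes finitely many values, so it has a periodic
orbit, say with $n$ points. List the lifts of these points as
$\dots<p_{-1}<p_0<p_1<\cdots$, so that $p_{i+n}=p_i+1$. Since $f$ permutes
the orbit and commutes with integer translations, it permutes the $p_i$.
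Being monotone, it acts as a shift: $f(p_i)=p_{i+k}$ for some fixed
$k\geq 1$.

Let $A_i$ be the interval that contains $p_i$ and ends at $p_{i+k}$. It
does not contain $p_{i-1}$, because $f(p_{i-1})<p_{i+k}$, so its left
endpoint lies in $[p_{i-1},p_i)$. Hence, for $i<j$, the intervals $A_i$ and
$A_j$ intersect if and only if $j\leq i+k$. The $n$ arcs given by
$A_1,\dots,A_n$ therefore induce $C_n^k$. They cover the circle, so
$n\geq 4$. Also $n<4k$, as otherwise $p_0,p_k,p_{2k},p_{3k}$ would give
four separated points. Thus $k\geq 2$, and it remains to show that
$n\geq 4k-1$.

Delete the arc given by $A_0$. There are now four separated points, which
we lift to $q_1<q_2<q_3<q_4<q_5=q_1+1$. Define $i_r$ by
$p_{i_r}\leq q_r<p_{i_r+1}$, so that $i_5=i_1+n$, and let $1\leq r\leq 4$.
If $n$ does not divide $i_r$, then $A_{i_r}$ is still present and contains
$q_r$. It cannot contain $q_{r+1}$, so $i_{r+1}\geq i_r+k$. If $n$ divides
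$i_r$, then $A_{i_r-1}$ is still present, and it contains $q_r$ because
$k\geq 2$; so $i_{r+1}\geq i_r+k-1$. In particular
$i_1<i_2<i_3<i_4<i_1+n$, so the second case occurs at most once. Adding the
four inequalities gives $n\geq 4k-1$.
\end{proof}

The characterization now follows, for chordal and non-chordal graphs alike.

\begin{thm}[\cite{A}]\label{t:epr}
The following are equivalent for any graph $G$:
\begin{enumerate}
\item[$(i)$] $G$ is $B_1$-EPR;
\item[$(ii)$] $G$ is NHCA and has no induced $C_{4k-1}^k$ with $k\geq 2$;
\item[$(iii)$] $G$ has an NHCA model with four separated points;
\item[$(iii')$] $G$ is NHCA, and every NHCA model of $G$ has four separated
points.
\end{enumerate}
\end{thm}

\begin{proof}
$(i)\Rightarrow(iii)$: Regard the rectangle as a circle and the paths,
without their ends, as open arcs. No arc contains two corners, so the
corners are separated. The model is NHCA, since any three arcs miss a
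corner.

$(iii)\Rightarrow(i)$: Draw the circle as a large rectangle, with the
separated points at its corners and the endpoints of the arcs at distinct
grid points. Each arc becomes a path with at most one bend.

Finally, Lemma~\ref{l:nec} gives $(iii)\Rightarrow(ii)$, Lemma~\ref{l:suf}
gives $(ii)\Rightarrow(iii')$, and $(iii')\Rightarrow(iii)$ is trivial.
\end{proof}

\section{Further results}\label{s:further}

Nothing above depends on this section. We first make Theorem~\ref{t:lower}
explicit. It is shown in~\cite{A} that $S_{40}$ is not $B_2$-EPG.
Proposition~\ref{p:29} implies this, since $S_{29}$ is an induced subgraph
of $S_{40}$. Its proof follows the counting scheme of~\cite{A}, with all
the geometry confined to the next lemma.

\begin{lem}\label{l:arch}
In a $B_2$-EPG representation of a thick spider, suppose that $P_i$, $P_j$
and $Q_j$ have segments on a row $\ell$, with that of $P_j$ between the
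other two. Then $P_i$ meets $Q_j$ on a row that $P_j$ does not use.
\end{lem}

\begin{proof}
The segments of $P_i$ and $Q_j$ on $\ell$ have no common point, so by (F1)
these paths use no common column. Hence they meet on another row. If $P_j$
used that row too, its rung would lie strictly between the rungs of $P_i$
and $Q_j$, contrary to Lemma~\ref{l:wall}.
\end{proof}

\begin{prop}\label{p:29}
The thick spider $S_{29}$ is not $B_2$-EPG.
\end{prop}

\begin{proof}
Suppose that it is. By (F1), at most two of the $P_i$ use a given row and a
given column.

\emph{At most three of the $P_i$ use two given rows.} Suppose that four do.
On both rows, their segments appear in the order of their rungs; let $P_j$
be the second. All four paths use the same rows, so by Lemma~\ref{l:arch}
the path $Q_j$ uses neither row. It must then meet the other three paths in
their rungs, but it uses at most two columns.

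\emph{At most nine of the $P_i$ use a given row $\ell$.} Suppose that
$P_1,\dots,P_{10}$ appear on $\ell$ in this order. If $Q_5$ uses $\ell$,
then at least four of them lie on the other side of $P_5$. By
Lemma~\ref{l:arch} these all use the second row of $Q_5$, which we have
just excluded. If $Q_5$ does not use $\ell$, then it meets at most $3+3+2$
of them, whereas it must meet nine.

The same bound holds for columns. Hence $Q_1$ meets at most $27$ of the
$P_i$, whereas it must meet $28$.
\end{proof}

For non-chordal NHCA graphs, Theorem~8 in the arXiv text of~\cite{A} lists
two more conditions, $(iv)$ and $(iv')$, as equivalent to those of
Theorem~\ref{t:epr}. They ask for disjoint connected (resp.\ complete)
subgraphs $H_1,\dots,H_4$ such that, with indices modulo~4,
\begin{enumerate}
\item[(a)] for each $i$, deleting $H_i$ and $H_{i+2}$ disconnects $H_{i-1}$
from $H_{i+1}$.
\end{enumerate}
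As stated, these conditions are not sufficient. Represent $C_7^2$ by the
arcs $v_i=(2i-1,2i+4)$ of $\mathbb{R}/14\mathbb{Z}$, and add short arcs $u$
inside $(4,5)$ and $w$ inside $(10,11)$. This is an NHCA model in which the
neighbors of $u$ are $v_1,v_2$ and those of $w$ are $v_4,v_5$. The cliques
$\{u\}$, $\{v_1,v_2\}$, $\{v_4,v_5\}$, $\{w\}$ satisfy (a), yet the graph
contains $C_7^2$. The equivalence holds once we also require that
\begin{enumerate}
\item[(b)] for each $i$, deleting $H_i$ alone does not disconnect $H_{i-1}$
from $H_{i+1}$.
\end{enumerate}

\begin{prop}
A non-chordal NHCA graph $G$ is $B_1$-EPR if and only if it has disjoint
nonempty connected subgraphs $H_1,\dots,H_4$ satisfying {\rm(a)} and
{\rm(b)}. These subgraphs can be chosen complete.
\end{prop}

\begin{proof}
Every model of $G$ covers the circle. Given separated points
$p_1,\dots,p_4$ in clockwise order, let $H_i$ consist of the arcs through
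$p_i$. Then (a) holds as in Lemma~\ref{l:nec}. The arcs intersecting the
clockwise stretch from $p_{i+1}$ to $p_{i-1}$ form a connected subgraph
that avoids $H_i$, which gives (b).

Conversely, take any NHCA model. After deleting $H_2$ and $H_4$, the arcs
of the component containing $H_1$ have an open arc as their union; let
$q,q'$ be its endpoints. Then $H_1$ and $H_3$ lie on different sides of
$\{q,q'\}$, and every arc through $q$ or $q'$ belongs to $H_2$ or $H_4$. No
arc of $H_2$ intersects an arc of $H_4$. So if one arc, say of $H_2$,
contained both points, then all arcs through either point would belong to
$H_2$, contrary to (b). Symmetrically, there are points $r,r'$ that are in
no common arc and are covered only by arcs of $H_1$ and $H_3$. Thus
$q,q',r,r'$ are four separated points, and Theorem~\ref{t:epr} applies.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AA} M.~Adamaszek and H.~Adams, The Vietoris--Rips complexes of a
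circle, arXiv:1503.03669.

\bibitem{AAR} M.~Adamaszek, H.~Adams and S.~Reddy, On Vietoris--Rips
complexes of ellipses, arXiv:1704.04956.

\bibitem{A} L.~Alc\'on, F.~Bonomo, G.~Dur\'an, M.~Gutierrez,
M.~P.~Mazzoleni, B.~Ries and M.~Valencia-Pabon, On the bend number of
circular-arc graphs as edge intersection graphs of paths on a grid,
\emph{Discrete Appl. Math.} 234 (2018), 12--21. Our comparisons refer to
the text arXiv:1506.08750.

\bibitem{CGS} Y.~Cao, L.~N.~Grippo and M.~D.~Safe, Forbidden induced
subgraphs of normal Helly circular-arc graphs: characterization and
detection, arXiv:1405.0329.

\bibitem{GMR} E.~Galby, M.~P.~Mazzoleni and B.~Ries, Proper circular arc
graphs as intersection graphs of paths on a grid, arXiv:1808.09344.

\bibitem{GH} M.~C.~Golumbic and P.~L.~Hammer, Stability in circular arc
graphs, \emph{J. Algorithms} 9 (1988), 314--320.

\bibitem{GLS} M.~C.~Golumbic, M.~Lipshteyn and M.~Stern, Edge intersection
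graphs of single bend paths on a grid, \emph{Networks} 54 (2009), 130--138.

\bibitem{H} F.~Harary, The maximum connectivity of a graph, \emph{Proc.
Nat. Acad. Sci. U.S.A.} 48 (1962), 1142--1146.

\bibitem{HKU} D.~Heldt, K.~Knauer and T.~Ueckerdt, Edge-intersection graphs
of grid paths: the bend-number, \emph{Discrete Appl. Math.} 167 (2014),
144--162.

\bibitem{R} F.~P.~Ramsey, On a problem of formal logic, \emph{Proc. London
Math. Soc.} (2) 30 (1930), 264--286.

\end{thebibliography}

\end{document}
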